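\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dist}{\mathrm{dist}}

\title{Fault-Tolerant $(\alpha,\beta)$-Spanners via Ball Growing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Parter, Popova and Tzalik:
every $n$-vertex graph has an $f$-vertex fault-tolerant (VFT)
$(O_\delta(\sqrt k),O_\delta(k))$-spanner with $\tilde O(f^{1+\delta}n^{1+1/k})$
edges. We analyze the same greedy algorithm, but only count how often balls
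grow in one random induced subgraph. Parks, spread families and robust
sunflowers are not needed. The method also proves their other two theorems,
with better bounds:
\begin{itemize}
\item For fixed $\epsilon,\delta\in(0,1)$, there are $f$-VFT
$(O(k^\epsilon),O(k))$-spanners with $\tilde O(f^{1+\delta}n^{1+1/k})$ edges.
The previous overhead was $f^{\exp(1/\epsilon)}$.
\item There are $f$-VFT $(k,k-1)$-spanners with $O(kfn^{1+1/k})$ edges,
which saves a factor of $k^2$.
\end{itemize}
The main idea is to decide how a greedy step is charged only after the sample
has been revealed outside the added path and its fault set.
\end{abstract}

\section{Introduction}

We give a simple analysis of the greedy algorithm for fault-tolerant
$(\alpha,\beta)$-spanners. Throughout, $G=(V,E)$ is a simple unweighted graph
on $n$ vertices, and $k,f$ are positive integers.

\begin{definition}
A subgraph $H\subseteq G$ is an \emph{$f$-VFT $(\alpha,\beta)$-spanner} if
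$\dist_{H-F}(u,v)\le\alpha\cdot\dist_{G-F}(u,v)+\beta$ whenever
$F\subseteq V$, $|F|\le f$ and $u,v\in V\setminus F$.
\end{definition}

Without faults, $O(n^{1+1/k})$ edges suffice for stretch $(2k-1,0)$
\cite{ADDJS93}. Nearly the same number gives stretch $(k,k-1)$ \cite{BKMP10},
stretch $(O(k^\epsilon),O_\epsilon(k))$ \cite{BLP20}, and even stretch
$(O(\log k),O(k))$ \cite{CL26}. With faults, stretch $(2k-1,0)$ is achieved with
$O(f^{1-1/k}n^{1+1/k})$ edges \cite{BP19}, which is optimal under the girth
conjecture \cite{BDPW18}. For $\beta>0$, the black-box methods
\cite{BCPS15,DK11} lose a factor exponential in $f$ or in $\beta/\alpha$.

Parter, Popova and Tzalik \cite{PPT26} recently removed this exponential loss.
Their main technical result \cite[Theorems 1.4 and 5.4]{PPT26} is a bound of
$\tilde O(f^{1+\delta}n^{1+1/k})$ for stretch $(O(\sqrt k),O(k))$. Its proof
maintains a path system with seven interdependent invariants, uses the parks of
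\cite{PPST25}, samples centers, and applies the spread lemma \cite{ALWZ21} in
order to run a blocking-set argument on robust sunflowers. We prove the same
result from three elementary lemmas.

\begin{theorem}\label{thm:sqrt}
For every $\delta\in(0,1)$, the graph $G$ has an $f$-VFT
$(O(\sqrt k/\delta),O(k/\delta))$-spanner with
$O(\delta^{-1}k\,(f+\sqrt k)^{1+\delta}n^{1+1/k})$ edges. For $k\ge4$ and
$\delta\le1/2$, this size bound holds for the output of the VFT greedy
$\lfloor\sqrt k\rfloor\to12k/\delta$ algorithm.
\end{theorem}

As usual one may assume $k=O(\log n)$, so factors polynomial in $k$ disappear in
the $\tilde O$ notation. For multiplicative stretch $k^\epsilon$,
\cite[Theorem 1.3]{PPT26} uses a separate construction, built on the
fault-tolerant Baswana--Sen algorithm of \cite{Par22}, whose overhead is
$f^{\exp(1/\epsilon)}$. In our analysis this case is just another choice of
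parameters, and the overhead becomes nearly linear.

\begin{theorem}\label{thm:eps}
For all fixed $\epsilon,\delta\in(0,1)$, the graph $G$ has an $f$-VFT
$(O(k^\epsilon),O(k))$-spanner with $O(k\,(f+k)^{1+\delta}n^{1+1/k})$ edges.
\end{theorem}

Finally, the same sampling lemma gives \cite[Theorem 1.5]{PPT26}, with $k$ in
place of $k^3$.

\begin{theorem}\label{thm:hybrid}
The graph $G$ has an $f$-VFT $(k,k-1)$-spanner with $O(kfn^{1+1/k})$ edges.
\end{theorem}

All proofs are self-contained. The theorems concern size only, and we make no
claim about running time.

\section{Technical Overview}

This section is informal and treats Theorem~\ref{thm:sqrt}. At step $i$, the
greedy algorithm adds a path $P_i$ with at most $d=\lfloor\sqrt k\rfloor$ edges
to the current spanner $H_i$, because its endpoints are far apart in $H_i-F_i$
for some fault set $F_i$.

\subsection{Charging After Sampling}

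Let $U$ contain each vertex with probability $1/g$, where $g=f+d+1$. If $U$
contains $P_i$ and avoids $F_i$, then step $i$ looks like a fault-free greedy
step inside $U$. This has probability about $g^{-(d+1)}$, which is where the
exponential loss comes from.

Set $R=\lceil\sqrt k/\delta\rceil$ and $\mu=g^\delta n^{1/k}$. Call a vertex
clustered if its radius-$R$ ball in the sampled spanner has at least $\mu^R$
vertices. Call an edge of $P_i$ long if its endpoints are more than $2R$ apart
in $H_i-F_i$. Now reveal only the part $W$ of the sample that lies outside
$F_i\cup V(P_i)$. There are two cases.
\begin{itemize}
\item \emph{Local.} For some long edge $xy$, one of $x,y$ is unclustered in the
sample $W\cup\{x,y\}$. Then this edge substantially enlarges a small ball, which
can happen only $O(R\mu|U|)$ times for a given $U$. Just two vertices of $P_i$
have to be sampled, so this case contributes $O(g^2\cdot R\mu\, n/g)$.
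\item \emph{Global.} Otherwise, the first and last long edges supply two
clustered vertices that are far apart. Joining them enlarges a ball around
\emph{every} vertex of one of the two clusters. We may now need the whole path
to be sampled, but the step is charged to $\mu^R\ge g^dn^{R/k}$ vertices at
once, and this pays for the small probability.
\end{itemize}
The two cases are the same counting argument at two length scales. With
$\lceil1/\epsilon\rceil$ scales it gives Theorem~\ref{thm:eps}.

\paragraph{Comparison to Prior Work.}
The VFT greedy algorithm for edges is from \cite{BDPW18}, and its version for
paths is from \cite{PT26,PPT26}. Sampling vertices at rate about $1/f$ goes back
to \cite{DK11,BP19}. The use of it closest to ours is in \cite{BDR21}, where one
conditions on an edge being sampled. The analysis of greedy spanners by growing
balls is due to Popova and Tzalik \cite{PT26}. In particular, the case $j=0$ of
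Lemma~\ref{lem:few} is essentially their greedy clustering bound, and the cases
in Lemma~\ref{lem:two} are those of their fault-free $2\to2k$ analysis, which
builds on the path buying of \cite{BKMP10}. The hierarchy of scales follows
\cite{BLP20} and \cite[Section 3]{PPT26}. The local/global distinction under
faults, and the choice of $R$ and $\mu$, are taken from \cite{PPT26}.

What is new is the order of the choices. In \cite{PPT26}, each step is declared
local or global \emph{before} any sampling. One must then prove that its
clusters survive both the adversarial set $F_i$ and the random sample, and this
is the purpose of the parks and of spreadness. We let the classification depend
on $W$. Our clusters are found inside the sample, so they never have to survive
anything.

\subsection{Organization of the Paper}

Section~\ref{sec:greedy} describes the algorithm and proves the sampling lemma.
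Section~\ref{sec:main} proves Theorems~\ref{thm:sqrt} and~\ref{thm:eps}.
Section~\ref{sec:two} proves Theorem~\ref{thm:hybrid} and is independent of
Section~\ref{sec:main}.

\section{Sampling in the FT-Greedy}\label{sec:greedy}

We write $B_X(v,c)$ for the set of vertices at distance at most $c$ from $v$ in
a graph $X$, and $X[U]$ for the subgraph induced by $U$. All paths and subpaths
that we choose have at least one edge. Let $r\ge d\ge1$, with $d$ an integer.

\begin{algorithm}[H]
\caption{VFT greedy $d\to r$ spanner}\label{alg}
\DontPrintSemicolon
$H\gets(V,\emptyset)$\;
\ForEach{path $P$ in $G$ with at most $d$ edges, in any order}{
  \If{the endpoints of $P$ are more than $r$ apart in $H-F$ for some
      $F\subseteq V\setminus V(P)$, $|F|\le f$}{
    add the edges of $P$ to $H$\;
  }
}
\Return $H$\;
\end{algorithm}

\begin{observation}\label{obs:correct}
The output is an $f$-VFT $(r/d,r)$-spanner.
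\end{observation}

\begin{proof}
Let $|F|\le f$. Once a path of $G-F$ with at most $d$ edges has been scanned,
its endpoints are within distance $r$ in $H-F$, whether or not it was added. A
shortest path of length $D$ in $G-F$ splits into $\lceil D/d\rceil$ such paths,
and $r\lceil D/d\rceil\le(r/d)D+r$.
\end{proof}

Let $P_1,\dots,P_m$ be the added paths, let $F_i$ be a fault set that caused
$P_i$ to be added, and let $H_i=(V,\bigcup_{i'<i}E(P_{i'}))$. The output has at
most $dm$ edges. To bound $m$ we use only the following facts:
\begin{quote}
$P_i$ has at most $d$ edges, $|F_i|\le f$, $F_i\cap V(P_i)=\emptyset$, and the
endpoints of $P_i$ are more than $r$ apart in $H_i-F_i$.
\end{quote}
Hence our bounds also apply to the algorithm of \cite{PPT26}, which scans only
the paths with exactly $d$ edges. From now on, $g=f+d+1$.

\begin{lemma}[Sampling]\label{lem:sample}
Let $U$ contain each vertex independently with probability $1/g$. Fix a step $i$
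and finitely many families $\mathcal E_j$ of subsets of $V$, each with a
positive integer $\ell_j$. Suppose that for every
$W\subseteq V\setminus(F_i\cup V(P_i))$ there are an index $j$ and a subpath $Q$
of $P_i$ with at most $\ell_j$ edges such that $W\cup V(Q)\in\mathcal E_j$. Then
\[
\sum_j g^{\ell_j+1}\Pr[U\in\mathcal E_j]\ge 1/e .
\]
\end{lemma}

\begin{proof}
Let $Z=F_i\cup V(P_i)$, so $|Z|\le g$. Condition on $U\setminus Z=W$, and take
the $j$ and $Q$ given for $W$. The conditional probability that $U\cap Z=V(Q)$
is at least $g^{-(\ell_j+1)}(1-1/g)^{g-1}\ge g^{-(\ell_j+1)}/e$, and in this
event $U\in\mathcal E_j$. So the inequality holds conditionally on each $W$, and
we average over $W$.
\end{proof}

\section{VFT $(O(\sqrt k),O(k))$- and $(O(k^\epsilon),O(k))$-Spanners}
\label{sec:main}

We work with $h$ scales $j=0,\dots,h-1$; Theorem~\ref{thm:sqrt} needs only
$h=2$. Fix positive integers $t,s_0,\dots,s_{h-1}$ and reals
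$\mu_0,\dots,\mu_{h-1}\ge1$. Scale $j$ handles subpaths with at most $t^j$
edges. In it, balls grow in $s_j$ stages, by a factor $\mu_j$ per stage, from
radius $\rho_j$ and size $N_j$ to radius $\rho_{j+1}$ and size $N_{j+1}$.
Precisely, set $\rho_0=0$, $N_0=1$, $r_{-1}=0$, and
\[
\rho_{j+1}=\rho_j+s_j(2\rho_j+t^j),\qquad
N_{j+1}=N_j\mu_j^{s_j},\qquad
r_j=(t+1)r_{j-1}+2\rho_{j+1}.
\]

\begin{theorem}\label{thm:general}
If $d=t^{h-1}$, $r\ge r_{h-1}$ and $N_h>n$, then
$\displaystyle m\le 6n\sum_{j=0}^{h-1}\frac{s_j\,\mu_j\,g^{t^j}}{N_j}$.
\end{theorem}

\subsection{Clusters and Boosts}

A vertex $v$ is \emph{$j$-clustered} in a graph $X$ if
$|B_X(v,\rho_j)|\ge N_j$. This property is preserved when vertices and edges are
added to $X$. Every vertex is $0$-clustered.

\begin{definition}
Let $U\subseteq V$ and $0\le j<h$. Step $i$ is a \emph{$j$-boost for $U$} if
there are $x,y\in U$ such that
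\begin{enumerate}
\item $\dist_{H_i[U]}(x,y)>2\rho_{j+1}$ and $\dist_{H_{i+1}[U]}(x,y)\le t^j$;
\item in $H_i[U]$, both $x$ and $y$ are $j$-clustered, and at least one of them
is not $(j+1)$-clustered.
\end{enumerate}
\end{definition}

Our first lemma does not involve faults at all.

\begin{lemma}[Boosts are rare]\label{lem:few}
For every $U$ and $j$, at most $2s_j\mu_j|U|/N_j$ steps are $j$-boosts for $U$.
\end{lemma}

\begin{proof}
Drop the subscript from $\rho_j,N_j,s_j,\mu_j$, and write $B_i$ for balls in
$H_i[U]$. Let $c_a=\rho+a(2\rho+t^j)$ for $0\le a\le s$, so that $c_0=\rho_j$
and $c_s=\rho_{j+1}$.

Consider a $j$-boost $i$ with its vertices $x,y$. Take the least $a$ for which
one of $B_i(x,c_a)$ and $B_i(y,c_a)$ has fewer than $N\mu^a$ vertices. By the
second condition, $a$ exists and $1\le a\le s$. By symmetry, assume that
\[
|B_i(x,c_a)|<N\mu^a,\qquad\text{while}\qquad |B_i(y,c_{a-1})|\ge N\mu^{a-1}.
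\]
These two balls are disjoint, by the first condition. For every
$z\in B_i(x,\rho)$, the triangle inequality and the identity
$c_a-\rho=\rho+t^j+c_{a-1}$ give
\[
B_i(z,c_a-\rho)\subseteq B_i(x,c_a)
\qquad\text{and}\qquad
B_{i+1}(z,c_a-\rho)\supseteq B_i(y,c_{a-1}).
\]
So the ball of radius $c_a-\rho$ around $z$ has fewer than $N\mu^a$ vertices
before step $i$, and gains at least $N\mu^{a-1}$ vertices in this step. Charge
the step to each of these pairs $(z,a)$. There are at least $N$ of them, since
$x$ is $j$-clustered.

Balls never shrink, so each of the $s|U|$ pairs $(z,a)$ is charged at most
$\lceil\mu\rceil\le2\mu$ times. The lemma follows.
\end{proof}

\subsection{Finding a Boost}

\begin{lemma}[Every step can be made a boost]\label{lem:find}
Assume the hypotheses of Theorem~\ref{thm:general}. For every step $i$ and every
$W\subseteq V\setminus F_i$, there are $j<h$ and a subpath $Q$ of $P_i$ with at
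most $t^j$ edges such that step $i$ is a $j$-boost for $W\cup V(Q)$.
\end{lemma}

\begin{proof}
Suppose not. Write $\dist$ for distance in $H_i-F_i$, and let
$X_Q=H_i[W\cup V(Q)]$ for each subpath $Q$ of $P_i$. Since $X_Q\subseteq H_i-F_i$
and $Q\subseteq H_{i+1}[W\cup V(Q)]$, our assumption gives the following for
every $j<h$.
\begin{itemize}
\item[$(*)$] If $Q$ has at most $t^j$ edges, and $x,y\in V(Q)$ are $j$-clustered
in $X_Q$ with $\dist(x,y)>2\rho_{j+1}$, then both are $(j+1)$-clustered in
$X_Q$.
\end{itemize}

\begin{claim}
Let $0\le j<h$, and let $Q$ be a subpath of $P_i$ from $u$ to $v$ with at most
$t^j$ edges and $\dist(u,v)>r_j$. Then there are $x,y\in V(Q)$, both
$(j+1)$-clustered in $X_Q$, with $\dist(u,x)\le r_j$ and $\dist(y,v)\le r_j$.
\end{claim}

We prove the claim by induction on $j$. For $j=0$ we have $r_0=2\rho_1$, and
$(*)$ applies with $x=u$ and $y=v$.

For $j\ge1$, cut $Q$ into at most $t$ consecutive blocks, each with at most
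$t^{j-1}$ edges. Call a block \emph{long} if its endpoints are at distance more
than $r_{j-1}$. Some block is long, because $\dist(u,v)>t\,r_{j-1}$. By
induction, the first long block contains a vertex $x$ within distance $r_{j-1}$
of its start, and the last long block contains a vertex $y$ within distance
$r_{j-1}$ of its end, such that $x$ and $y$ are $j$-clustered in $X_Q$. Here we
use that $X_{Q'}\subseteq X_Q$ for each block $Q'$. At most $t-1$ blocks lie
before the first long block or after the last one, and none of them is long.
Therefore
\[
\dist(u,x)+\dist(y,v)\le(t+1)r_{j-1}\le r_j .
\]
It follows that $\dist(x,y)>r_j-(t+1)r_{j-1}=2\rho_{j+1}$. By $(*)$, both $x$
and $y$ are $(j+1)$-clustered in $X_Q$, which proves the claim.

Now apply the claim with $j=h-1$ and $Q=P_i$. It yields an $h$-clustered vertex,
which is impossible since $N_h>n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
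Let $U$ contain each vertex independently with probability $1/g$. By
Lemmas~\ref{lem:find} and~\ref{lem:sample}, every step $i$ satisfies
\[
\sum_{j=0}^{h-1} g^{t^j+1}\Pr[\text{step $i$ is a $j$-boost for $U$}]\ge 1/e .
\]
Sum over $i$, and use Lemma~\ref{lem:few} with $\mathbb E|U|=n/g$:
\[
\frac me\le\sum_{j=0}^{h-1}g^{t^j+1}\cdot\frac{2s_j\mu_j}{N_j}\cdot\frac ng .
\]
Since $2e<6$, the theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sqrt}}

Replacing $k$ by $\max\{k,4\}$ and $\delta$ by $\min\{\delta,1/2\}$ costs only
constant factors, so assume $k\ge4$ and $\delta\le1/2$. Let $h=2$,
$t=d=\lfloor\sqrt k\rfloor$ and $R=\lceil\sqrt k/\delta\rceil$, and set
\[
s_0=R,\qquad \mu_0=g^\delta n^{1/k},\qquad s_1=d,\qquad \mu_1=n^{R/k}.
\]
Then $N_1=g^{\delta R}\mu_1\ge g^d\mu_1$ and $N_2\ge g^dn^{R(d+1)/k}>n$. Also
$\rho_1=R$ and $\rho_2=R+d(2R+d)$. Since $R\le\frac54\sqrt k/\delta$, we get
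\[
r_1=6Rd+4R+2d^2\le(7.5+2.5+1)\,k/\delta<12k/\delta .
\]
Theorem~\ref{thm:general} therefore applies with $r=12k/\delta$, and gives
$m\le6n\,(R\,g^{1+\delta}n^{1/k}+d)$. The output has at most
$dm=O(\delta^{-1}k\,(f+\sqrt k)^{1+\delta}n^{1+1/k})$ edges. By
Observation~\ref{obs:correct}, it is an $f$-VFT
$(24\sqrt k/\delta,12k/\delta)$-spanner. \qed

\subsection{Proof of Theorem~\ref{thm:eps}}

Let $h=\lceil1/\epsilon\rceil$, $q=\lceil4^{h-1}/\delta\rceil$,
$\tau=\lceil k^{1/h}\rceil$, $t=4\tau$, $d=t^{h-1}$ and
$\Lambda=g^{4^h}n^{1/k}$. Set
\[
s_0=qt,\quad \mu_0=\Lambda^{1/(4q)},\qquad\text{and}\qquad
s_j=\lfloor(t-1)/3\rfloor,\quad \mu_j=N_j^{3/4}\quad(1\le j<h).
\]
Then $\rho_1=qt$ and $N_1=\Lambda^\tau$. For $j\ge1$ we have $1+3s_j\le t$ and
$1+3s_j/4\ge\tau$. So, by induction, for $1\le j\le h$,
\[
\rho_j\le qt^j,\qquad N_j\ge\Lambda^{\tau^j},\qquad
r_{j-1}\le2jqt(t+1)^{j-1}.
\]
In particular $N_h\ge\Lambda^k>n$, and Theorem~\ref{thm:general} applies with
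$r=2hqt(t+1)^{h-1}$. For $1\le j<h$ we have
$N_j/\mu_j=N_j^{1/4}\ge g^{4^{h-1}\tau^j}\ge g^{t^j}$, so the $j$th term of the
sum is at most $t$. The term $j=0$ equals $qt\,g\,\mu_0$. Hence
\[
dm\le6n\,t^h\bigl(q\,g^{1+4^{h-1}/q}\,n^{1/k}+h\bigr).
\]
Now $h$ and $q$ are constants, $4^{h-1}/q\le\delta$, and $t=O(k^{1/h})$. Thus
$dm=O(k\,(f+k)^{1+\delta}n^{1+1/k})$, while $r/d=O(k^\epsilon)$ and $r=O(k)$.
Observation~\ref{obs:correct} completes the proof. \qed

\begin{remark}
The computation is valid for every integer $q\ge1$. With $q=1$ and $k\ge h^h$,
we have $(t+1)^h=O(4^hk)$ and $(1+1/t)^h=O(1)$. The stretch is then
$(O(k^\epsilon/\epsilon),O(4^{1/\epsilon}k/\epsilon))$, which is the explicit
bound of \cite[Section 3]{PPT26}. The exponent of $f$ is at most
$1+4^{1/\epsilon}$, compared with $4^{2/\epsilon}$ there.
\end{remark}

\section{VFT $(k,k-1)$-Spanners}\label{sec:two}

We now prove Theorem~\ref{thm:hybrid}. For $k=1$ take $H=G$, so assume $k\ge2$.
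Run Algorithm~\ref{alg} with $d=2$, using the threshold $r=2k-1$ for single
edges and $r=2k$ for paths with two edges. Cutting a shortest path of $G-F$ into
two-edge paths and at most one single edge shows that the output is an $f$-VFT
$(k,k-1)$-spanner. It remains to bound $m$. The bound will also hold if only
two-edge paths are scanned, as in \cite[Section 6]{PPT26}.

Let $\lambda=n^{1/k}$. For $U\subseteq V$, we say that step $i$ is
\begin{itemize}
\item a \emph{ball step for $U$} if, for some $v\in U$ and $1\le c\le k$, the
ball $B_{H_i[U]}(v,c)$ has fewer than $\lambda^c$ vertices and gains at least
$\lambda^{c-1}/2$ vertices in this step;
\item a \emph{pair step for $U$} if, for some $c\in\{k,k+1\}$, at least
$\lambda^{k-1}/2$ ordered pairs are at distance more than $c$ in $H_i[U]$ and at
most $c$ in $H_{i+1}[U]$.
\end{itemize}
Each choice of $v$ and $c$ accounts for at most
$\lceil2\lambda\rceil\le3\lambda$ ball steps. So for every $U$ there are at most
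$3k\lambda|U|$ ball steps. There are also at most $4|U|(|U|-1)/\lambda^{k-1}$
pair steps.

\begin{lemma}\label{lem:two}
Let $W\subseteq V\setminus F_i$. Then step $i$ is a ball step for $W\cup\{u,v\}$
for some edge $uv$ of $P_i$, or it is a pair step for $W\cup V(P_i)$.
\end{lemma}

\begin{proof}
Assume that the first alternative fails. Write $\dist$ for distance in
$H_i-F_i$, and $B^{uv}$ for balls in $H_i[W\cup\{u,v\}]$. For every edge $uv$ of
$P_i$ and every integer $1\le b\le k$,
\begin{equation}\label{eq:balls}
\dist(u,v)>2b-1\quad\Longrightarrow\quad
|B^{uv}(u,c)|,\ |B^{uv}(v,c)|\ge\lambda^c\quad\text{for all }0\le c\le b.
\end{equation}
Indeed, take the least $c$ for which this fails, say at $u$. Then $c\ge1$, and
$B^{uv}(u,c)$ gains the whole ball $B^{uv}(v,c-1)$, which is disjoint from it
and has at least $\lambda^{c-1}$ vertices. This would be a ball step.

If $P_i$ were a single edge $uv$, then \eqref{eq:balls} with $b=k$ would give
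$|B^{uv}(u,k)|\ge n$, although this ball misses $v$. So $P_i=(x,w,y)$ with
$\dist(x,y)>2k$, and by symmetry we may assume $\dist(x,w)>k$. Let
$a=\lfloor k/2\rfloor\ge1$ and $b=\lceil k/2\rceil$, and put
\[
A_c=B^{xw}(x,c),\qquad C=B^{xw}(w,b-1),\qquad Y=B^{wy}(y,b).
\]
By \eqref{eq:balls}, $|A_c|\ge\lambda^c$ for $c\le a$, and
$|C|\ge\lambda^{b-1}$. Since $x\notin C$, we have $C\subseteq B^{wy}(w,b-1)$, so
the ball $Y$ contains $C$ after step $i$. This is not a ball step for
$W\cup\{w,y\}$, so one of the two cases below holds. In both, we use that every
pair in $A_c\times Y$ is at distance more than $2k-c-b$ before the step.
\begin{itemize}
\item \textbf{Case 1: $|Y|\ge\lambda^b$.} The pairs in $A_{a-1}\times Y$ are at
distance more than $k+1$ before the step. Afterwards they are at distance at
most $(a-1)+2+b=k+1$ in $H_{i+1}[W\cup V(P_i)]$.
\item \textbf{Case 2: $|C\cap Y|\ge\lambda^{b-1}/2$.} The pairs in
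$A_a\times(C\cap Y)$ are at distance more than $k$ before the step. Afterwards
they are at distance at most $a+1+(b-1)=k$ in the same graph.
\end{itemize}
In either case there are at least $\lambda^{k-1}/2$ such pairs, so step $i$ is a
pair step for $W\cup V(P_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hybrid}]
Here $g=f+3$. By Lemma~\ref{lem:two}, we may apply Lemma~\ref{lem:sample} with
length $1$ for ball steps and length $2$ for pair steps. Summing over $i$, and
using $\mathbb E|U|=n/g$ and $\mathbb E[|U|(|U|-1)]\le n^2/g^2$, we obtain
\[
\frac me\le g^2\cdot3k\lambda\cdot\frac ng
+g^3\cdot\frac{4n^2}{g^2\lambda^{k-1}}=(3k+4)(f+3)\,n^{1+1/k}.
\]
The spanner has at most $2m$ edges.
\end{proof}

\begin{thebibliography}{ADDJS93}
\small

\bibitem[ADDJS93]{ADDJS93}
I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph and J.~Soares.
On sparse spanners of weighted graphs.
\emph{Discrete \& Computational Geometry} 9, 1993.

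\bibitem[ALWZ21]{ALWZ21}
R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang.
Improved bounds for the sunflower lemma.
\emph{Annals of Mathematics} 194, 2021.

\bibitem[BCPS15]{BCPS15}
G.~Braunschvig, S.~Chechik, D.~Peleg and A.~Sealfon.
Fault tolerant additive and $(\mu,\alpha)$-spanners.
\emph{Theoretical Computer Science} 580, 2015.

\bibitem[BDPW18]{BDPW18}
G.~Bodwin, M.~Dinitz, M.~Parter and V.~Vassilevska Williams.
Optimal vertex fault tolerant spanners (for fixed stretch).
\emph{SODA}, 2018. arXiv:1710.03164.

\bibitem[BDR21]{BDR21}
G.~Bodwin, M.~Dinitz and C.~Robelle.
Optimal vertex fault-tolerant spanners in polynomial time.
\emph{SODA}, 2021. arXiv:2007.08401.

\bibitem[BKMP10]{BKMP10}
S.~Baswana, T.~Kavitha, K.~Mehlhorn and S.~Pettie.
Additive spanners and $(\alpha,\beta)$-spanners.
\emph{ACM Transactions on Algorithms} 7, 2010.

\bibitem[BLP20]{BLP20}
U.~Ben-Levy and M.~Parter.
New $(\alpha,\beta)$ spanners and hopsets.
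\emph{SODA}, 2020.

\bibitem[BP19]{BP19}
G.~Bodwin and S.~Patel.
A trivial yet optimal solution to vertex fault tolerant spanners.
\emph{PODC}, 2019. arXiv:1812.05778.

\bibitem[CL26]{CL26}
S.~Chechik and G.~Lifshitz.
$(\alpha,\beta)$ spanners and hybrid spanners with nearly tight bounds.
\emph{SODA}, 2026. arXiv:2609.39617.

\bibitem[DK11]{DK11}
M.~Dinitz and R.~Krauthgamer.
Fault-tolerant spanners: better and simpler.
\emph{PODC}, 2011. arXiv:1101.5753.

\bibitem[Par22]{Par22}
M.~Parter.
Nearly optimal vertex fault-tolerant spanners in optimal time: sequential,
distributed, and parallel.
\emph{STOC}, 2022.

\bibitem[PPST25]{PPST25}
M.~Parter, A.~Petruschka, S.~Sapir and E.~Tzalik.
Parks and recreation: color fault-tolerant spanners made local.
\emph{SODA}, 2025.

\bibitem[PPT26]{PPT26}
M.~Parter, E.~Popova and E.~Tzalik.
New fault-tolerant $(\alpha,\beta)$-spanners.
arXiv:2610.33934, 2026.

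\bibitem[PT26]{PT26}
E.~Popova and E.~Tzalik.
New greedy spanners and applications.
\emph{ITCS}, 2026. arXiv:2603.17085.

\end{thebibliography}
\end{document}
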